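\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\title{Carnot's Theorem and the Level Sets\\ of the Pentagram Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\cL{{\cal L}}
\def\cR{{\cal R}}
\def\cI{{\cal I}}
\def\cK{{\cal K}}

\begin{document}
\maketitle

\section{Introduction}

The pentagram map [{\bf S1}] replaces a polygon by the polygon cut out by its shortest diagonals. It is a completely integrable system [{\bf OST1}], [{\bf OST2}], [{\bf So}], and its integrals are the monodromy invariants
$$O_1,\dots,O_{[n/2]},O_n,\qquad E_1,\dots,E_{[n/2]},E_n$$
of [{\bf S2}]. Schwartz and Tabachnikov [{\bf ST1}] discovered that $O_k=E_k$ when the vertices lie on a conic. However, the pentagram image of an inscribed polygon is usually not inscribed. So the inscribed polygons come with a supply of integrals, but the map that explains these integrals does not act on them. What, then, do two inscribed polygons with the same integrals have in common?

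We answer this question completely for convex polygons. There is an integrable system on the inscribed polygons themselves, defined by an elementary construction, and its orbits are exactly the level sets of the integrals.

Fix $n\geq5$. Let $\cI_n$ be the space of labelled closed convex $n$-gons inscribed in a conic, modulo projective transformations. It is a cell of dimension $n-3$, and it can also be viewed as the moduli space of ideal $n$-gons in the hyperbolic plane. Let $P$ be such a polygon, with vertices $v_i$. A {\it support line\/} at $v_i$ is a line that meets the solid polygon only at $v_i$. Given a support line $L_i$ at each vertex, we form the triple ratios (see [{\bf FG}])
\begin{equation}\label{triple}
\tau_i=\frac{L_{i-1}(V_i)\,L_i(V_{i+1})\,L_{i+1}(V_{i-1})}
{L_{i-1}(V_{i+1})\,L_i(V_{i-1})\,L_{i+1}(V_i)} .
\end{equation}
Here $V_i\in\R^3$ is any lift of $v_i$, and lines are treated as linear functions.

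\begin{theorem}\label{exist}
For each $t>0$ there is exactly one choice of support lines with $\tau_1=\dots=\tau_n=t$. The second points of intersection of these lines with the conic are the vertices of a convex polygon $R_t(P)$. This polygon depends analytically on $(t,P)$. The map $R_1$ is the identity, and $R_{1/t}=R_t^{-1}$.
\end{theorem}

The last identity comes from Carnot's theorem about a triangle cut by a conic, so we call the maps $R_t:\cI_n\to\cI_n$ the {\it Carnot maps}.

When $n$ is odd, a {\it level set\/} is a nonempty subset of $\cI_n$ obtained by fixing all the $O_k$. When $n$ is even we also fix $O_*=x_1x_3\cdots x_{n-1}$, where the $x_i$ are the corner invariants recalled in \S 2. This is a small refinement. The $O_k$ leave at most two possible values for $O_*$, and shifting the labels by one exchanges them. Our main result is as follows.

\begin{theorem}\label{main}
The Carnot maps commute with each other and preserve every level set. Moreover:
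\begin{enumerate}
\item Every level set is an analytically embedded torus, on which all the Carnot maps are translations.
\item The dimension of this torus is at most $[(n-3)/2]$, with equality for generic polygons.
\item Any two points of a level set are related by a finite composition of Carnot maps.
\end{enumerate}
\end{theorem}

So two convex inscribed polygons have the same pentagram integrals if and only if a chain of Carnot maps takes one to the other, up to projective equivalence and a shift of labels. No genericity is assumed. The theorem also contains a porism: if a chain of Carnot maps closes up at one point of $\cI_n$, then it closes up at every point of the same level set.

A polygon is called {\it Poncelet\/} if it is inscribed in one conic and circumscribed about another. Schwartz [{\bf S3}] proved that the integrals are constant along the family of Poncelet polygons determined by two conics. In the convex case we obtain the converse.

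\begin{corollary}\label{ponc}
A convex inscribed polygon has the same integrals as a convex Poncelet polygon $P$ if and only if it is projectively equivalent to a member of the Poncelet family of $P$.
\end{corollary}

Thus the tori of Theorem \ref{main} extend Poncelet families to arbitrary convex inscribed polygons.

The closest earlier work is by Izosimov [{\bf I}]. He derived the identities $O_k=E_k$ from a self-duality of the monodromy, and our Lemma \ref{pairing} is a form of that self-duality. He also announced, with the proof deferred, that for odd $n$ a generic complex level set of {\it twisted\/} inscribed $n$-gons is open and dense in a Prym variety. Our tori are real parts of Prym varieties, as this suggests. Closed polygons are not generic in his sense, because their spectral curves are always singular.

The Carnot maps are similar in spirit to the cross-ratio dynamics of [{\bf AFIT}], which has different integrals. Analytically, a Carnot map compares two Darboux transforms of one difference equation. Adler and Postnikov [{\bf AP}] use this device for discrete Sawada--Kotera lattices; see also [{\bf A}]. The use of eigenvector bundles goes back to [{\bf MM}], and spectral curves with a full set of real ovals play a similar role in [{\bf Mc}] and [{\bf KO}]. We do not construct a Poisson bracket. By integrability we mean the conclusion of Theorem \ref{main}.

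In \S 2 we write the monodromy as a product of simple projective maps. In \S 3 we prove Theorem \ref{exist} and the invariance of the $O_k$. In \S 4 we use convexity to find all the real components and singular points of the spectral curve. In \S 5 we encode a polygon by a line bundle on this curve, and in \S 6 we assemble the proofs.

\section{The Monodromy Invariants}

\subsection{The Difference Equation}

Suppose that any four consecutive lifted vertices of a polygon span $\R^3$ and satisfy
$$a_iV_{i-1}-b_iV_i+c_iV_{i+1}-d_iV_{i+2}=0,\qquad a_i,d_i\neq0 .$$
For $z\in\C^*$, a {\it $z$-solution\/} for the polygon is a sequence of numbers with
\begin{equation}\label{zsol}
a_i\psi_{i-1}-b_i\psi_i+z(c_i\psi_{i+1}-d_i\psi_{i+2})=0 .
\end{equation}
Rescaling $V_i$ simply rescales $\psi_i$. When the $b_i$ and $c_i$ are nonzero, the corner invariants of the polygon are
$$x_i=\frac{a_ic_{i-1}}{b_{i-1}b_i},\qquad y_i=\frac{b_id_{i-1}}{c_{i-1}c_i}.$$
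So three independent $z$-solutions are the coordinates of a twisted polygon with corner invariants $(zx_i,y_i/z)$.

Now let $P$ be convex and inscribed. Identify the conic with the set of squares in the projectivization of ${\rm Sym}^2\R^2$. Write $v_i=[u_i^2]$, where $u_{i+n}=-u_i$ and $[i,j]:=\det(u_i,u_j)$ is positive for $0<j-i<n$. Put
$$V_i=\frac{[i-1,i+1]}{[i-1,i][i,i+1]}\,u_i^2,\qquad
\kappa_i=\frac{[i-1,i][i+1,i+2]}{[i-1,i+1][i,i+2]} .$$
These sequences are $n$-periodic, and the cross ratios $\kappa_i\in(0,1)$ determine the class of $P$ in $\cI_n$. Four pairwise independent vectors satisfy Lagrange's identity $\sum_j u_j^2/\prod_{k\neq j}[j,k]=0$. Applying it to $u_{i-1},\dots,u_{i+2}$ and multiplying by $[i,i+1][i-1,i+2]$, we get
\begin{equation}\label{coef}
a_i=\kappa_{i-1},\qquad b_i=c_i=1-\kappa_i,\qquad d_i=\kappa_{i+1}.
\end{equation}
Therefore $O_n=\prod x_i$ equals $E_n=\prod y_i$. By the Ptolemy relation,
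$$x_i=\frac{\kappa_{i-1}}{1-\kappa_i}=\frac{[i-2,i-1][i,i+2]}{[i-2,i][i-1,i+2]}<1 .$$
In other words,
\begin{equation}\label{small}
\kappa_{i-1}+\kappa_i<1 .
\end{equation}

\subsection{A Product of Homologies}

Let $\cK$ be the convex cone spanned by the $V_i$. Let $\ell_i$ be a linear function that vanishes on $V_i,V_{i+1}$ and is nonnegative on $\cK$. The lines $\ell_{i-1}$ and $\ell_{i+1}$ meet at
$$W_i=b_iV_i-a_iV_{i-1}=c_iV_{i+1}-d_iV_{i+2}.$$
We have $\ell_i(W_i)<0$, and we scale $\ell_i$ so that
\begin{equation}\label{signs}
\ell_i(W_i)=-1,\qquad \ell_{i\pm1}(W_i)=0,\qquad \ell_j(W_i)>0\ \ \mbox{for all other } j .
\end{equation}
To see the last inequality, note that $\ell_j(W_i)$ is a fixed multiple of $\det(\ell_{i-1},\ell_{i+1},\ell_j)$. The dual polygon is convex, so this determinant has one sign for $j=i$ and the opposite sign for the other $j\neq i\pm1$.

Define the projections $\Pi_i(X)=-\ell_i(X)W_i$, and put
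$$h_i(z)=I+(z-1)\Pi_i,\qquad M_i(z)=h_{i+n-1}(z)\cdots h_{i+1}(z)h_i(z).$$
The map $h_i(z)$ fixes the plane $\ell_i=0$ and multiplies $W_i$ by $z$. It does not depend on the choice of lifts, and its inverse is $h_i(1/z)$. We write $M=M_0$ and $A(z)={\rm trace}\,M(z)$. Note that $\det M(z)=z^n$ and $M(1)=I$.

Given a $z$-solution $\psi$, let $f_i$ be the linear function with $f_i(V_j)=\psi_j$ for $j=i-1,i,i+1$. Equation (\ref{zsol}) says that $f_i=f_{i+1}h_i(z)$. We identify $\psi$ with $f=f_0$. Then the shift of $\psi$ by $n$ steps is $fM(z)^{-1}$.

If $\cal M$ is the monodromy of a twisted polygon with corner invariants $(zx_i,y_i/z)$, then
$$z^nO_n^2E_n\,\frac{{\rm trace}^3({\cal M}^{-1})}{\det({\cal M}^{-1})}=\Big(1+\sum_{k=1}^{[n/2]}O_kz^k\Big)^3 .$$
This formula is from [{\bf S2}], with the sign conventions of [{\bf I}, \S 2], and one can take it as the definition of the $O_k$. It gives
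\begin{equation}\label{trace}
A(z)=O_n^{-1}\Big(1+\sum_{k=1}^{[n/2]}O_kz^k\Big).
\end{equation}
So knowing the integrals is the same as knowing the polynomial $A$.

\begin{lemma}\label{basic}
The following statements hold.
\begin{enumerate}
\item $h_{i+1}(z)h_i(z)$ fixes $V_{i+1}$ and multiplies the complementary plane ${\rm span}(W_i,W_{i+1})$ by $z$.
\item $M_i(0)$ has image ${\rm span}(V_{i-1})$, kernel ${\rm span}(W_i,W_{i+1})$, and trace $O_n^{-1}>1$.
\item $M(z)^{-1}$ is a polynomial in $1/z$ of degree at most $\lceil n/2\rceil$.
\item $A(1)=3$ and $A'(1)=n$.
\end{enumerate}
\end{lemma}

\startproof
Statement 1 follows from (\ref{signs}). Statement 2 follows from Statement 1 and the formula $h_i(0)V_{i-1}=V_i/x_i$. Statement 3 holds because $\Pi_i\Pi_{i+1}=0$. Statement 4 holds because each $\Pi_i$ has trace $1$.
\endproof

We will often use {\it reversal}. Relabelling $v_i$ as $v_{-i}$ replaces $M(z)$ by $M(1/z)^{-1}$, and a $z$-solution read backwards is a $(1/z)$-solution for the reversed polygon. In this way statements at $z=0$ give statements at $z=\infty$. For even $n$, reversal replaces $O_*$ by $O_n/O_*$.

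\subsection{The Invariant Pairing}

For a solution $\psi$, let $X(\psi)$ be the row vector $(\kappa_{-1}\psi_{-1},\psi_0,\kappa_0\psi_1)$. Define
$$H(z)=\begin{pmatrix}1&-1&-1/z\\-1&1&-1\\-z&-1&1\end{pmatrix},\qquad
\det H(z)=-\frac{(1+z)^2}{z}.$$

\begin{lemma}\label{pairing}
Let $\psi$ be a $z$-solution and $\psi'$ a $(1/z)$-solution. The number $X(\psi)H(z)X(\psi')^T$ does not change when both solutions are shifted by $n$.
\end{lemma}

\startproof
Put $\xi_i=\kappa_{i-1}\psi_{i-1}+z\psi_i-z\kappa_i\psi_{i+1}$, and define $\xi'_i$ in the same way from $\psi'$ and $1/z$. By (\ref{coef}), Equation (\ref{zsol}) reads
$$\xi_i+\xi_{i+1}=(1+z)\psi_i .$$
Let $J_i=\kappa_i(\psi_i\psi'_{i+1}+z\psi_{i+1}\psi'_i)$. Then
\begin{align*}
\xi_{i+1}\xi'_{i+1}-\xi_i\xi'_i
&=(1+z^{-1})\big((1+z)\psi_i\psi'_i-z\psi_i\xi'_i-\xi_i\psi'_i\big)\\
&=(1+z^{-1})(J_i-J_{i-1}).
\end{align*}
Hence $\xi_i\xi'_i-(1+z^{-1})J_{i-1}$ does not depend on $i$. For $i=0$ it is the number in the lemma.
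\endproof

It follows that ${\rm trace}\,M(z)^{-1}=A(1/z)$, which is the identity of [{\bf ST1}] for our polygons. Thus
\begin{equation}\label{char}
F(z,w):=\det(w-M(z))=w^3-A(z)w^2+z^nA(1/z)w-z^n .
\end{equation}
The curve $F=0$ is preserved by the involution $\sigma(z,w)=(1/z,1/w)$.

\begin{lemma}\label{minus}
$M(-1)$ has distinct eigenvalues $(-1)^n,\lambda,1/\lambda$, where $|\lambda|\neq1$. The matrix $H(-1)$ has rank one, and $X(\psi)H(-1)=0$ exactly when $\psi$ is in the span of the eigenvectors for $\lambda^{\pm1}$.
\end{lemma}

\startproof
For $z=-1$ we have $\xi_{i+1}=-\xi_i$ and $X(\psi)H(-1)=\xi_0\,(1,-1,1)$. So the solutions with $\xi=0$ form an invariant plane, and the eigenvalue on the quotient is $(-1)^n$. The other two eigenvalues have product $1$. Their eigenvectors satisfy $\psi_i=\kappa_{i-1}\psi_{i-1}+\kappa_i\psi_{i+1}$. By (\ref{small}), the sequence $|\psi_i|$ has no maximum, so it is not periodic.
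\endproof

\section{The Carnot Maps}

\subsection{Proof of Theorem \ref{exist}}\label{existence}

We parametrize the support lines at $v_i$ by
$$\rho_i=\frac{\kappa_i\,L_i(V_{i+1})}{\kappa_{i-1}L_i(V_{i-1})}\in(0,\infty).$$
The tangent to the conic is given by $L_i(u_j^2)=[i,j]^2$, and it has $\rho_i=1$. As $\rho_i$ goes from $0$ through $1$ to $\infty$, the second intersection point $v_i'$ moves along the conic from $v_{i+1}$ through $v_i$ to $v_{i-1}$.

Applying $L_{i+1}$ and $L_{i-1}$ to the linear relations with coefficients (\ref{coef}) gives
\begin{align*}
\kappa_{i-1}L_{i+1}(V_{i-1})&=(1-\kappa_i+\kappa_i\rho_{i+1})\,L_{i+1}(V_i),\\
\kappa_iL_{i-1}(V_{i+1})&=(1-\kappa_{i-1}+\kappa_{i-1}/\rho_{i-1})\,L_{i-1}(V_i).
\end{align*}
Hence
$$\tau_i=\rho_i\,\frac{1-\kappa_i+\kappa_i\rho_{i+1}}{1-\kappa_{i-1}+\kappa_{i-1}/\rho_{i-1}} .$$

Consider the map $(\log\rho_i)\mapsto(\log\tau_i)$ of $\R^n$. Its Jacobian matrix has ones on the diagonal. The other nonzero entries in column $j$ are $\mu/(1+\mu)$ and $\mu'/(1+\mu')$, where
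$$\mu=\frac{\kappa_{j-1}\rho_j}{1-\kappa_{j-1}},\qquad \mu'=\frac{\kappa_j}{(1-\kappa_j)\rho_j}.$$
By (\ref{small}) we have $\mu\mu'<1$, so these two entries have sum less than $1$. The Jacobian is therefore strictly diagonally dominant, and so is its average along any segment. Hence the map is an injective local diffeomorphism. This gives uniqueness and analytic dependence.

For existence, we need a fixed point of the map
$$\Phi(\rho)_i=t\,\frac{1-\kappa_{i-1}+\kappa_{i-1}/\rho_{i-1}}{1-\kappa_i+\kappa_i\rho_{i+1}} .$$
If all the $\rho_j$ lie between $1$ and $t$, then $\Phi(\rho)_i$ lies between $t$ and
$$\frac{t-\kappa_{i-1}(t-1)}{1+\kappa_i(t-1)} .$$
By (\ref{small}), this last number also lies between $1$ and $t$. Brouwer's theorem now gives a solution with all $\rho_i$ between $1$ and $t$.

In particular, all the vertices move in the same direction, and no vertex reaches the position of its neighbor. So $P'=(v_i')$ is convex, and $L_i$ is a support line of $P'$ at $v'_i$. For $t=1$ nothing moves. If $s_i$ and $s_i'$ are the values of a projective coordinate on the conic at $v_i$ and $v_i'$, then (\ref{triple}) becomes
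\begin{equation}\label{multi}
\tau_i=-\frac{(s'_{i-1}-s_i)(s'_i-s_{i+1})(s'_{i+1}-s_{i-1})}
{(s'_{i-1}-s_{i+1})(s'_i-s_{i-1})(s'_{i+1}-s_i)} .
\end{equation}
Exchanging $s$ and $s'$ inverts this expression. This is Carnot's theorem. By uniqueness, $R_{1/t}(P')=P$.

\subsection{Invariance of the Integrals}

Let $P'=R_t(P)$. Both $P$ and $P'$ are inscribed in the polygon $Q$ with sides $L_i$. Three consecutive sides of $Q$ are linearly independent. Otherwise, evaluating a relation on the three corresponding vertices of $P$ would show that any two of its three coefficients have opposite signs.

Let $U_i$ be periodic lifts of the points $L_{i-1}\cap L_i$. There are periodic sequences of nonzero numbers with
$$V_i=e_i(U_i-r_iU_{i+1}),\qquad V'_i=e'_i(U_i-r'_iU_{i+1}).$$
Let $\langle\,,\rangle$ be the quadratic form of the conic. Then $r_i$ and $r_i'$ are the roots of $\langle U_i-rU_{i+1},U_i-rU_{i+1}\rangle=0$, and so
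\begin{equation}\label{carnot}
\prod_{i=1}^n r_ir_i'=\prod_{i=1}^n\frac{\langle U_i,U_i\rangle}{\langle U_{i+1},U_{i+1}\rangle}=1 .
\end{equation}

\begin{lemma}\label{darboux}
Let $t\neq1$. There is a rational matrix function $G(z)$ that takes $z$-solutions for $P$ to $z$-solutions for $P'$, in the coordinates $(\psi_{-1},\psi_0,\psi_1)$, and commutes with the shift by $n$. It has the following properties.
\begin{enumerate}
\item The only pole of $G$ on the Riemann sphere is a simple pole at $z=-t$. The residue is nonzero, and it kills every eigenvector $f$ of $M(-t)$ with eigenvalue other than $\prod r_i$.
\item The same holds for $G^{-1}$, with $P'$, $-1/t$ and $\prod r_i^{-1}$ in place of $P$, $-t$ and $\prod r_i$.
\end{enumerate}
In particular, $P$ and $P'$ have the same integrals $O_k$.
\end{lemma}

\startproof
Given a $z$-solution $\phi$ for $Q$, put $\psi_i=e_i(\phi_i-r_i\phi_{i+1})$. This map commutes with the shift by $n$. To study it, rescale the lifts and the solutions so that $V_i=U_i-U_{i+1}$ and $\psi_i=\phi_i-\phi_{i+1}$. The new lifts are multiplied by $\prod r_i$ after each period.

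The chord $v_{i-1}v_{i+1}$ meets $L_i$ at a point
\begin{equation}\label{chord}
\alpha_iV_{i-1}+\alpha^*_iV_{i+1}=k_iU_i-U_{i+1},
\end{equation}
where the coefficients are periodic and nonzero. Applying $L_{i+1}$, $L_{i-1}$ and $L_i$ gives
\begin{gather*}
\alpha_iL_{i+1}(V_{i-1})=k_iL_{i+1}(V_i),\qquad \alpha^*_iL_{i-1}(V_{i+1})=L_{i-1}(V_i),\\
\alpha_iL_i(V_{i-1})=-\alpha^*_iL_i(V_{i+1}).
\end{gather*}
Therefore $k_i=-\tau_i=-t$. Written in terms of the $U_j$, Equation (\ref{chord}) is the linear relation among four consecutive vertices of $Q$. So the equation for a $z$-solution $\phi$ is
$$\alpha_i\psi_{i-1}+z\alpha^*_i\psi_{i+1}=-t\phi_i-z\phi_{i+1},$$
or equivalently
\begin{equation}\label{invert}
-(z+t)\phi_i=\eta_i,\qquad \mbox{where}\quad \eta_i=\alpha_i\psi_{i-1}-z\psi_i+z\alpha^*_i\psi_{i+1}.
\end{equation}
Subtracting two consecutive equations, we find
\begin{equation}\label{new}
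\alpha_i\psi_{i-1}-(\alpha_{i+1}-t)\psi_i+z\big((\alpha^*_i+1)\psi_{i+1}-\alpha^*_{i+1}\psi_{i+2}\big)=0 .
\end{equation}
For $z=1$ the vectors $V_j$ satisfy this equation. Hence (\ref{new}) is Equation (\ref{zsol}) for $P$, and $\psi$ is a $z$-solution for $P$. By (\ref{invert}), the map $\phi\mapsto\psi$ is invertible for $z\neq-t$.

Do the same for $P'$, and let $G(z)$ be the composition $\psi\mapsto\phi\mapsto\psi'$. By (\ref{invert}), $\phi_0$ is a combination of $\psi_{-1},\psi_0,\psi_1$ whose coefficients are regular at all $z\neq-t$, including $0$ and $\infty$, and have at most a simple pole at $-t$. The same is then true of $\phi_{-1},\phi_1,\phi_2$ and of $\psi'_{-1},\psi'_0,\psi'_1$.

The residue of $\phi$ at $z=-t$ is the constant sequence $-\eta_0$. A nonzero constant sequence gives a nonzero solution $\psi'$, because $v_i'\neq v_i$ for some $i$. So the residue of $G$ is nonzero, and its kernel is $\eta_0=0$. For $z=-t$, Equation (\ref{new}) says that $\eta_i$ does not depend on $i$. Hence an eigenvector with $\eta_0\neq0$ is periodic after our rescaling, which means that its eigenvalue is $\prod r_i$.

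Statement 2 follows by exchanging $P$ and $P'$ and using (\ref{carnot}). The last claim follows from (\ref{trace}).
\endproof

\section{The Spectral Curve}

\subsection{The Perron Eigenvector}

Define the polynomial matrices
$$N_i(z)=\frac{M_i(z)-I}{z-1},\qquad N=N_0 .$$
The value $N_i(1)=\sum_j\Pi_j$ is the infinitesimal monodromy studied in [{\bf AI}].

\begin{lemma}\label{perron}
For every $z>0$, the matrix $N_i(z)$ has an eigenvector $Z_i(z)$ in $\cK$, unique up to scale. It lies in the interior of $\cK$, its eigenvalue is simple, and its direction depends analytically on $z$.
\end{lemma}

\startproof
Let $0<z<1$, and let $X\in\cK$ be nonzero. By (\ref{signs}), the map $h_k(z)$ multiplies $\ell_k(X)$ by $z$ and does not decrease any other $\ell_j(X)$. So it preserves $\cK$, and positive values stay positive. If $\ell_j(X)=0$ then $\ell_{j+2}(X)>0$, and $h_{j+2}(z)$ makes $\ell_j$ positive. Hence the product of all the $h_k(z)$, in any order, maps $\cK-\{0\}$ into the interior of $\cK$.

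This applies to $M_i(z)$ for $z<1$ and to $M_i(z)^{-1}$ for $z>1$. By (\ref{signs}), the matrix $2I-N_i(1)$ has the same property. Now use the Perron--Frobenius theorem. An eigenvector with a simple eigenvalue extends analytically to nearby $z$, and the extension is $Z_i$ by uniqueness.
\endproof

By uniqueness, $Z_{i+1}$ is proportional to $h_iZ_i$. By Lemma \ref{basic}, the direction of $Z_i$ extends holomorphically to $z=0$, with $Z_i(0)=V_{i-1}$. By reversal, it also extends to $z=\infty$, with $Z_i(\infty)=V_{i+1}$.

Let $\Sigma_z$ be the plane of linear functions $f$ with $f(Z_0(z))=0$. It is invariant under $N(z)$ and carries the two remaining eigenvalues. Since $Z_i$ is interior, we can normalize it so that
$$Z_i=V_{i+1}-\beta_iV_i+\gamma_iV_{i-1},\qquad \gamma_i>0 .$$
So for $z>0$ the plane $\Sigma_z$ consists of the solutions of the periodic equation
\begin{equation}\label{second}
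\psi_{i+1}=\beta_i\psi_i-\gamma_i\psi_{i-1}.
\end{equation}
We use $(\psi_0,\psi_1)$ as coordinates on $\Sigma_z$.

\subsection{Oscillation}\label{osc}

Let $\Theta(z)$ be the rotation number of (\ref{second}), that is, $\pi$ times the average number of sign changes per period of a nonzero real solution. We use two standard facts. The rotation number depends continuously on the coefficients. Also, if $\sin\Theta\neq0$, then the shift by $n$ is conjugate, by an orientation-preserving map, to a positive multiple of the clockwise rotation by $\Theta$.

\begin{lemma}\label{rot}
The following statements hold.
\begin{enumerate}
\item $\Theta(1)=2\pi$, and $\Theta(z)\to n\pi/2$ as $z\to0$ or $z\to\infty$.
\item Let $n=2m$. As $z\to0$, the action of $z^mM(z)^{-1}$ on $\Sigma_z$ has a limit, with eigenvalues $(-1)^m/O_*$ and $(-1)^mO_*/O_n$. The function $\ell_{-1}$ is an eigenvector for the first of these.
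\end{enumerate}
\end{lemma}

\startproof
For $z=1$ the solutions are $\psi_i=f(V_i)$, where the line $f=0$ passes through an interior point of $P$. They change sign twice per period.

Substituting (\ref{second}) into (\ref{zsol}) and comparing the coefficients of $\psi_i$ and $\psi_{i+1}$, we get
$$zd_i\gamma_{i+1}=b_i-a_i\frac{\beta_i}{\gamma_i},\qquad d_i\beta_{i+1}=c_i-\frac{a_i}{z\gamma_i}.$$
As $z\to0$, the direction of $Z_i$ tends to that of $V_{i-1}$, and so $\beta_i/\gamma_i\to0$. Hence $z\gamma_{i+1}\to b_i/d_i$, and $\beta_i$ stays bounded. In terms of $\chi_i=z^{i/2}\psi_i$, Equation (\ref{second}) tends to $\chi_{i+2}=-(b_i/d_i)\chi_i$. Its solutions change sign once every two steps. This and reversal prove Statement 1.

The same estimates show that $z$ times the map $(\psi_i,\psi_{i+1})\mapsto(\psi_{i+2},\psi_{i+3})$ tends to a map of the form
$$(\psi_i,\psi_{i+1})\mapsto\Big(-\frac{b_i}{d_i}\psi_i,\ \ {\rm const}\cdot\psi_i-\frac{b_{i+1}}{d_{i+1}}\psi_{i+1}\Big).$$
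Multiply these maps for $i=0,2,\dots,n-2$. The product preserves the line $\psi_0=0$, which in $\Sigma_0$ is spanned by $\ell_{-1}$. Finally, the product of the $b_i/d_i$ is $1/O_*$ over odd $i$ and $O_*/O_n$ over even $i$.
\endproof

By Statement 2 and (\ref{char}), the polynomial $A$ determines the unordered pair $\{O_*,O_n/O_*\}$, as we claimed in the introduction. Since $R_t(P)$ is continuous in $t$, the Carnot maps preserve $O_*$. So they preserve every level set.

\subsection{Counting Ovals}

By (\ref{char}), the Newton polygon of $F$ is the parallelogram with vertices $(0,3)$, $(0,2)$, $(n,0)$, $(n,1)$. It has $2\lceil n/2\rceil-2$ interior lattice points. This number is the arithmetic genus of the closure of $F=0$ in the associated toric surface [{\bf K}]. Since
$$F(z,1+(z-1)\nu)=(z-1)^3\det(\nu-N(z)),$$
the point $(1,1)$ is a triple point. Blow it up, and let $\Gamma$ be the strict transform. Over $z\in\C^*$, the curve $\Gamma$ is given by $\det(\nu-N(z))=0$. Its arithmetic genus is
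$$g_0=2\lceil n/2\rceil-5 .$$
Let $C$ be the normalization of $\Gamma$. It is a real curve with an involution $\sigma$, and it depends only on the integrals.

\begin{lemma}\label{curve}
The curve $C$ is irreducible. Let $g\leq g_0$ be its genus.
\begin{enumerate}
\item $C$ has $g+1$ real components. One of them meets $z=0$. The others, called the {\rm ovals}, lie over disjoint compact subintervals of $(0,\infty)$.
\item Each singular point of $\Gamma$ is a double point with $\delta$-invariant $1$. It lies over some $z>0$ at which $N(z)$ is scalar on $\Sigma_z$.
\item Along each oval, the eigenvector $f$ traces a noncontractible loop in the real projective plane.
\end{enumerate}
\end{lemma}

\startproof
For $z>0$, consider the quadratic form $q_z(f)=\det(f,fN(z))$ on $\Sigma_z$. Its null vectors are the eigenvectors. So it is definite exactly when the eigenvalues on $\Sigma_z$ are not real, and it is zero exactly when $N(z)$ is scalar there. If $\sin\Theta(z)\neq0$, then $q_z$ is definite and has the sign of $(z-1)\sin\Theta(z)$.

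Let $z$ move away from $1$ in either direction. By Lemma \ref{rot}, $\Theta$ reaches in turn the values $(j+\frac14)\pi$ for $j=2,\dots,\lceil n/2\rceil-1$. This gives $g_0+1$ points of $(0,\infty)$ at which $q_z$ is alternately positive definite and negative definite.

Suppose that $F$ is reducible. Then it has a root $w(z)$ that is a polynomial dividing $z^n$, and $w(1)=1$. So $w=z^k$. On some open subinterval of $(0,1)$, the only real eigenvalue of $M$ is that of $Z_0$. By analyticity, this eigenvalue is $z^k$ on all of $(0,1)$. But it tends to $O_n^{-1}>1$ as $z\to0$. So $C$ is irreducible.

The set where $q_z$ is not definite is defined by an analytic inequality. Between any two consecutive points of our list it has a component $S$, either a point or a closed interval, across which the sign of $q_z$ changes. Choose one such component in each of the $g_0$ places.

If $S$ is a point, then $q_z=0$ there. So $N$ is scalar on $\Sigma_z$, and $\Gamma$ has a double point. If $S$ is an interval, then the real points of $C$ that come from $\Sigma_z$, for $z\in S$, form a nonempty open and closed subset of the real curve. There is one more real component, which comes from $Z_0$ and reaches $z=0$.

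Suppose that $s$ of the chosen components are points. Then $g\leq g_0-s$, and $C$ has at least $g_0-s+1$ real components. By Harnack's inequality, $C$ has at most $g+1$ real components. So all these inequalities are equalities. This proves Statements 1 and 2.

Consider the oval over an interval $S$. Since $\Gamma$ is smooth along it, the two eigenvalues are distinct in the interior of $S$, and $q_z\neq0$ at the endpoints. So $q_z$ is semidefinite at the two endpoints, with opposite signs. For a generic direction $(\psi_0:\psi_1)$, the function $z\mapsto q_z(\psi_0,\psi_1)$ therefore has an odd number of zeros in $S$, all of them simple. These zeros correspond to the points of the oval with that eigendirection. So the eigendirection makes an odd number of half turns along the oval, which proves Statement 3.
\endproof

\section{The Eigenvector Bundle}

\subsection{The Local Structure}

A generic point $p=(z,w)$ of $C$ has a left eigenvector $f$, with $fM(z)=wf$, and a right eigenvector $Y$, with $M(z)Y=wY$. The maps $p\mapsto[f]$ and $p\mapsto[Y]$ extend to all of $C$. Let $\cL=\cL_P$ and $\cR$ be the pullbacks of ${\cal O}(1)$ under these two maps. Each vector in $\C^3$ gives a section of $\cL$.

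\begin{lemma}\label{local}
The map $\C^3\to H^0(C,\cL)$ is an isomorphism, and $\deg\cL=g+2$. The bundle $\cL\otimes\cR$ is the bundle of the ramification divisor of the function $z$.
\end{lemma}

\startproof
Let $z_0$ be a point of the Riemann sphere, with local coordinate $\zeta$. We claim that a holomorphic change of basis near $z_0$ splits $M$ or $M^{-1}$ into blocks of the form $\epsilon_1(\zeta)I+\epsilon_2(\zeta)B(\zeta)$. Here $\epsilon_1$ and $\epsilon_2$ are scalar functions, $B$ is holomorphic, and the curve $\det(\nu-B(\zeta))=0$ is smooth over $\zeta=0$.

If $z_0\in\C^*$ and $\Gamma$ is smooth over $z_0$, take $B=N$. If $\Gamma$ is singular over $z_0$, split off the eigenvector $Z_0$. By Lemma \ref{curve}, the remaining block of $N$ is scalar at $z_0$. Subtract this scalar and divide by $\zeta$. This blows up the double point, and one blowup resolves a point with $\delta=1$.

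If $z_0=0$, again split off $Z_0$. The determinant of the remaining block of $M$ vanishes to order $n$, and the inverse of this block has a pole of order at most $\lceil n/2\rceil$. So the block is $z^{[n/2]}B$, with $B$ holomorphic. For odd $n$, $\det B$ has a simple zero, and this implies smoothness. For even $n$, the pair $(z,w/z^{n/2})$ is a chart of the toric surface, and smoothness follows from Lemma \ref{curve}. The case $z_0=\infty$ follows by reversal. This proves the claim.

Splitting further and subtracting constants, we can assume that each $B(0)$ is nilpotent, of some size $e$. Suppose that $e\geq2$. Smoothness means that $\det B$ has a simple zero. Then $\nu$ is a local coordinate on $C$, the function $\zeta$ vanishes to order $e$, and $B(0)$ is a single Jordan block. So $B$ is holomorphically conjugate to the companion matrix of its characteristic polynomial $\chi$. The left eigenvector of the companion matrix is $(1,\nu,\dots,\nu^{e-1})$. Its pairing with a nonvanishing right eigenvector is, up to a unit, $\partial\chi/\partial\nu$, which vanishes to order $e-1$. These conclusions are trivial for $e=1$.

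So the pairing $f(Y)$ vanishes exactly on the ramification divisor. Also, the three coordinates of $f$ form a basis of every fiber of the direct image $z_*\cL$. Hence $z_*\cL$ is the trivial bundle with fiber $\C^3$. This gives $H^0(C,\cL)=\C^3$ and $H^1(C,\cL)=0$, and the Riemann--Roch theorem gives the degree.
\endproof

\subsection{Recovering the Polygon}

\begin{lemma}\label{inject}
The map $P\mapsto\cL_P$ is injective on each level set.
\end{lemma}

\startproof
By Lemma \ref{local}, the eigenvector map is given by the complete linear system of $\cL$. So $\cL$ determines the eigenvectors up to one constant change of basis, and hence determines $M(z)$ up to constant conjugation. It is enough to recover the vertices from $M(z)$ by a construction that is invariant under $GL_3(\C)$, because the vertices then give the cross ratios $\kappa_i$.

By Lemma \ref{basic} and reversal, the kernel of $M(0)$ is ${\rm span}(W_0,W_1)$, and the image of $M^{-1}$ at $z=\infty$ is ${\rm span}(V_1)$. These subspaces determine $h_1h_0$, and therefore also
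$$M_2=(h_1h_0)M(h_1h_0)^{-1}.$$
Repeating this, we recover $v_1,v_3,v_5,\dots$. For odd $n$ these are all the vertices.

Let $n$ be even. The limit in Statement 2 of Lemma \ref{rot} is the inverse of the matrix $B(0)$ from the case $z_0=0$ of the previous proof. It is not scalar, because the curve of $B$ is smooth. So $\ell_{-1}$ spans its eigenspace for $(-1)^{n/2}/O_*$, and we recover the side $v_{-1}v_0$. By reversal we recover the side $v_0v_1$, and hence $v_0$. The same argument for $M_2,M_4,\dots$ gives the other even vertices.
\endproof

\subsection{The Prym Torus}

We use the following classical facts about a curve of genus $g$ with $g+1$ real components; see [{\bf GH}]. Let $J^0$ be the identity component of the group of real points of the Jacobian. A real divisor of degree zero lies in $J^0$ exactly when it has even degree on every real component. Also, $J^0$ is the quotient of the conjugation-invariant part of $H_1(C,\R)$ by its integer lattice, and any $g$ of the real components form a basis of this lattice.

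Define
$$\T=\{D\in J^0:\ D+\sigma D=0\}.$$

\begin{lemma}\label{torus}
$\T$ is a connected torus of dimension $\lceil g/2\rceil$.
\end{lemma}

\startproof
The involution $\sigma$ takes the oval over $S$ to the oval over $1/S$. An oval preserved by $\sigma$ has $1\in S$, so there is at most one. Since $\sigma$ takes $\nu$ to $\nu z/w$, it fixes the points of such an oval over $z=1$. So it reverses the orientation of this oval.

Use the ovals as a basis. Then $J^0$ is a product of $g$ circles, and $\sigma$ exchanges them in pairs, except possibly for one circle on which it acts by $-1$. Each pair, and the exceptional circle if there is one, contributes one circle to $\T$.
\endproof

\begin{lemma}\label{coset}
If $P$ and $\widetilde P$ have the same integrals, then $\cL_{\widetilde P}\otimes\cL_P^{-1}\in\T$.
\end{lemma}

\startproof
The two bundles are real and have the same degree. By Lemma \ref{curve}, both have odd degree on every oval. So their quotient has even degree on every oval, and hence also on the remaining real component. Thus it lies in $J^0$.

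It remains to show that $\cL\otimes\sigma^*\cL$ depends only on $C$ and its functions $z$ and $w$. By Lemma \ref{local}, it is enough to show this for $\cL^{-1}\otimes\sigma^*\cR$.

Let $X=(X_1,X_2,X_3)$ be the coordinates from \S 2.3 of a holomorphic, nonvanishing left eigenvector near $p\in C$. By Lemma \ref{pairing},
$$Y=XH(z)=(X_1-X_2-zX_3,\ \ -X_1+X_2-X_3,\ \ -X_1/z-X_2+X_3)$$
represents a right eigenvector at $\sigma p$. So $X\mapsto Y$ is a meromorphic map from $\cL^{-1}$ to $\sigma^*\cR^{-1}$. We compute its divisor, which lies over $z=0,\infty,-1$.

Over $z=0$, the point with $w\neq0$ has $X_1\neq0$, and $Y$ has a simple pole there. Near the other points the eigenvector lies in $\Sigma_z$. Since $Z_0(z)=V_{-1}+O(z)$, the function $X_1/z$ is holomorphic there. So $Y$ is holomorphic, and its first two coordinates, $-X_2$ and $X_2-X_3$, do not both vanish.

In the same way, the only contribution over $z=\infty$ is a simple pole at the point with $w\neq\infty$.

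Over $z=-1$, Lemma \ref{minus} shows that $Y$ vanishes exactly at the two points with $|w|\neq1$. These zeros are simple, because $z$ is a local coordinate there and $(1+z)H(z)^{-1}$ is holomorphic.

This divisor does not depend on the polygon.
\endproof

\subsection{The Action of the Carnot Maps}

Let $w(t)=\prod r_i$, as in Lemma \ref{darboux}. This is a real analytic function of $t>0$. Call $t$ {\it good\/} if $t\neq1$ and the eigenvalues of $M(-t)$ are distinct. All but finitely many $t$ are good. The set of good values depends only on the integrals, and it is preserved by $t\mapsto1/t$.

\begin{lemma}\label{trans}
The points $p_t=(-t,w(t))$ form a real analytic arc in $C$. This arc depends only on the integrals, and $\sigma p_1=p_1$. For good $t$,
$$\cL_{R_t(P)}=\cL_P\otimes{\cal O}(p_t-\sigma p_t).$$
\end{lemma}

\startproof
Let $t$ be good. Then $M(-t)$ has a basis of eigenvectors, and the residue of $G$ does not kill all of them. By Lemma \ref{darboux}, $w(t)$ is an eigenvalue, and the residue kills exactly the other two eigenvectors.

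The matrix $G$ takes eigenvectors for $P$ to eigenvectors for $R_t(P)$ with the same eigenvalues. So it defines a meromorphic map $\cL_P^{-1}\to\cL_{R_t(P)}^{-1}$, whose only pole is a simple pole at $p_t$. The same argument for $G^{-1}$ shows that its only zero is a simple zero at $\sigma p_t$. This proves the formula.

By continuity, $F(-t,w(t))=0$ for all $t>0$. The curve $\Gamma$ is smooth over $z<0$, so $p_t$ is an analytic arc in $C$. For $t=1$ we have $r_i=r_i'$, and (\ref{carnot}) gives $w(1)^2=1$. By Lemma \ref{minus}, $w(1)$ is the simple eigenvalue $(-1)^n$. So $F$ determines $w(t)$ near $t=1$, and by analyticity for all $t$.
\endproof

\section{The End of the Proof}

\subsection{Proof of Theorem \ref{main}}

Let $\Lambda$ be a level set. We showed in \S\ref{osc} that the Carnot maps preserve $\Lambda$. By Lemmas \ref{inject} and \ref{coset}, the map $P\mapsto\cL_P$ injects $\Lambda$ into a coset of $\T$.

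Let $D(t)$ be the class of $p_t-\sigma p_t$. It is real, continuous in $t$, and zero at $t=1$. So $D(t)\in\T$.

We claim that the velocities $D'(t)$, for good $t$, span the Lie algebra of $\T$. The complexified dual of this Lie algebra is the space of holomorphic differentials $\omega$ with $\sigma^*\omega=-\omega$. The value of such a differential on $D'(t)$ is $2\omega(dp_t/dt)$. If this is zero for all good $t$, then $\omega$ vanishes along an arc, so $\omega=0$. This proves the claim.

Let $d=\dim\T$. By the claim, the map
\begin{equation}\label{chart}
(t_1,\dots,t_d)\mapsto D(t_1)+\dots+D(t_d)
\end{equation}
is a local diffeomorphism near some list of good values. So the elements $D(t)$, for good $t$, generate an open subgroup of $\T$. By Lemma \ref{torus}, this subgroup is all of $\T$. Lemma \ref{trans} now shows that $\Lambda$ maps onto the whole coset, and that the compositions of Carnot maps act transitively on $\Lambda$. This proves Statement 3.

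Consider the inverse map, from the coset to $\cI_n$. Near any point, a translate of (\ref{chart}) is a chart. In this chart the inverse map has the form
$$(t_1,\dots,t_d)\mapsto R_{t_1}\circ\dots\circ R_{t_d}(P)$$
for a suitable $P\in\Lambda$. So it is analytic. It has constant rank, because it intertwines each translation with a diffeomorphism of $\cI_n$. It is injective and its domain is compact, so it is an embedding. By continuity, $R_t$ acts as translation by $D(t)$ for every $t$, good or not. This proves Statement 1. Translations commute, and $\Lambda$ is arbitrary, so the Carnot maps commute on $\cI_n$.

Finally,
$$d=\lceil g/2\rceil\leq\lceil g_0/2\rceil=\lceil n/2\rceil-2=[(n-3)/2].$$
By (\ref{trace}) and Lemma \ref{basic}, the polynomial $A$ lies in an affine space of dimension $[n/2]-1$. The analytic map $P\mapsto A$ attains its maximal rank on an open dense subset of $\cI_n$. There its fibers have dimension at least
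$$(n-3)-([n/2]-1)=\lceil n/2\rceil-2 .$$
This proves Statement 2. It also shows that exactly $[n/2]-1$ of the integrals are independent on $\cI_n$.

\subsection{Proof of Corollary \ref{ponc}}

Let $P$ be a convex Poncelet polygon. Let $P'$ be a member of its family for which each $v'_i$ lies on the open arc from $v_{i-1}$ through $v_i$ to $v_{i+1}$. Then the lines $v_iv_i'$ are support lines of $P$. We claim that their triple ratios are all equal.

The two conics are nested ellipses. If their complexifications are tangent, then they are projectively equivalent to concentric circles, and the claim holds by symmetry. Otherwise, the classical proof of Poncelet's theorem [{\bf GrH}] gives a coordinate on the outer conic in which
$$s_i=\wp(u+i\theta),\qquad s'_i=\wp(u+\delta+i\theta).$$
Let $\varsigma$ be the Weierstrass sigma function. Substitute
$$\wp(a)-\wp(b)=-\frac{\varsigma(a+b)\,\varsigma(a-b)}{\varsigma(a)^2\varsigma(b)^2}$$
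into (\ref{multi}). All the factors that involve $u$ or $i$ cancel, and we are left with
$$\tau_i=-\frac{\varsigma(\delta-\theta)^2\,\varsigma(\delta+2\theta)}{\varsigma(\delta+\theta)^2\,\varsigma(\delta-2\theta)} .$$
This proves the claim. So $P'=R_t(P)$ for some $t$.

As $v'_0$ sweeps out its arc, $\rho_0$ takes all positive values. By \S\ref{existence}, $\rho_0$ lies between $1$ and $t$. So $t$, which varies continuously, also takes all positive values. Hence the Carnot maps preserve the Poncelet family and act transitively on it. By Theorem \ref{main}, the image of the family in $\cI_n$ is an entire level set. The family is invariant under shifting the labels, so for even $n$ there is no second level set with the same $O_k$. The corollary follows.

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{8pt}

[{\bf A}] V. E. Adler, {\it On a discrete analog of the Tzitzeica equation}, arXiv:1103.5139.

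[{\bf AFIT}] M. Arnold, D. Fuchs, I. Izmestiev, S. Tabachnikov, {\it Cross-ratio dynamics on ideal polygons}, arXiv:1812.05337.

[{\bf AI}] Q. Aboud, A. Izosimov, {\it The limit point of the pentagram map and infinitesimal monodromy}, arXiv:2006.07413.

[{\bf AP}] V. E. Adler, V. V. Postnikov, {\it On discrete integrable equations of higher order}, arXiv:1310.0981.

[{\bf FG}] V. Fock, A. Goncharov, {\it Moduli spaces of convex projective structures on surfaces}, Adv. Math. {\bf 208} (2007).

[{\bf GH}] B. Gross, J. Harris, {\it Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. {\bf 14} (1981).

[{\bf GrH}] P. Griffiths, J. Harris, {\it On Cayley's explicit solution to Poncelet's porism}, Enseign. Math. {\bf 24} (1978).

[{\bf I}] A. Izosimov, {\it Pentagrams, inscribed polygons, and Prym varieties}, arXiv:1607.03558.

[{\bf K}] A. G. Khovanskii, {\it Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. {\bf 12} (1978).

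[{\bf KO}] R. Kenyon, A. Okounkov, {\it Planar dimers and Harnack curves}, Duke Math. J. {\bf 131} (2006).

[{\bf Mc}] H. P. McKean, {\it Boussinesq's equation on the circle}, Comm. Pure Appl. Math. {\bf 34} (1981).

[{\bf MM}] P. van Moerbeke, D. Mumford, {\it The spectrum of difference operators and algebraic curves}, Acta Math. {\bf 143} (1979).

[{\bf OST1}] V. Ovsienko, R. E. Schwartz, S. Tabachnikov, {\it The pentagram map: a discrete integrable system}, arXiv:0810.5605.

[{\bf OST2}] V. Ovsienko, R. E. Schwartz, S. Tabachnikov, {\it Liouville--Arnold integrability of the pentagram map on closed polygons}, arXiv:1107.3633.

[{\bf S1}] R. E. Schwartz, {\it The pentagram map}, Experiment. Math. {\bf 1} (1992).

[{\bf S2}] R. E. Schwartz, {\it Discrete monodromy, pentagrams, and the method of condensation}, J. Fixed Point Theory Appl. {\bf 3} (2008).

[{\bf S3}] R. E. Schwartz, {\it The pentagram integrals for Poncelet families}, J. Geom. Phys. {\bf 87} (2015).

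[{\bf So}] F. Soloviev, {\it Integrability of the pentagram map}, arXiv:1106.3950.

[{\bf ST1}] R. E. Schwartz, S. Tabachnikov, {\it The pentagram integrals on inscribed polygons}, arXiv:1004.4311.

\endgroup

\end{document}
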